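\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,cite,float}
\usepackage[margin=1.1in]{geometry}
\usepackage[labelfont=bf]{caption}
\usepackage{hyperref}

\title{Quantum Cosmology of Fab Four John Theory\\ with Spectral Fractional Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantize the Fab Four John cosmology exactly, for arbitrary coupling function and potential. A point transformation removes both functions from the constraint, and the fractional powers of the momenta are then defined by the spectral theorem. We show that the earlier quantization by the conformable fractional derivative does not have the right classical limit. In the present one, the evolution in the scalar field is unitary and every Bohmian trajectory of every state stays away from zero volume, so that a bounce needs no tuning of the potentials. We find sharp bounds on the scale factor and on the expectation value of the squared Hubble rate. For smooth states, almost every trajectory tends to a classical one, uniformly in time, with an error in $a^6$ of exactly first order in $\hbar$. A weaker form of the result extends to a class of Horndeski cosmologies that includes power-law k-essence and Einstein gravity with a derivative coupling.
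\end{abstract}

\section{Introduction}

Classical cosmological models usually begin at a singularity, and one task of quantum cosmology is to decide whether quantum effects remove it. For scalar-tensor gravity, a natural setting for this question is the Horndeski theory \cite{Horndeski}. It contains the couplings of a scalar field to the Einstein tensor, which are important at early times \cite{Sushkov} and appear as the ``John'' term of the Fab Four theory \cite{FabFour}. Torres, Fabris and Piattella \cite{TFP} isolated that term in the Lagrangian
\begin{equation}\label{lag}
L=\sqrt{-g}\left[-V_J(\phi)G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi-V(\phi)\right],
\end{equation}
called the Fab Four John theory. For the flat metric $ds^2=N^2dt^2-a^2\delta_{ij}dx^idx^j$, its Hamiltonian is $N\mathcal H$, with
\begin{equation}\label{ham}
\mathcal H=-\frac{3\,|p_ap_\phi|^{2/3}}{2\,(6aV_J)^{1/3}}+a^3V .
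\end{equation}
The power $2/3$ is the obstacle to quantization.

Two ways around it have been tried. In \cite{TFP}, a canonical transformation that mixes coordinates and momenta was applied to power-law and exponential potentials. Torres, Fabris, Piattella and Batista \cite{TFPB} then treated general $V$ and $V_J$ with the conformable fractional derivative (CFD). They studied the Bohmian trajectories \cite{Bohm} of a non-normalizable mode for ten choices of the potentials. The five choices taken from the classical theory gave only singular solutions, and bounces appeared when the potentials were designed to produce them. A third way, the functional calculus of self-adjoint operators, was left open in \cite{TFPB}, as was the extension to k-essence.

There is related work on other theories. Riesz derivatives have been used to deform the Wheeler-DeWitt equation \cite{RJM}. For k-essence with kinetic term $X^n$, a bounce with the scalar field as time was found in the limit $n\to\infty$, where the fractional powers disappear \cite{Almeida}. More recently, the constraint of general k-essence was reduced to a massless Klein-Gordon equation \cite{LPD}. That work does not cover couplings to the Einstein tensor.

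In this paper we carry out the third approach, for all $V$ and $V_J$, and obtain statements that hold for all states. The mechanism is the one conjectured by Gotay and Demaret \cite{GD} and confirmed in several models (see \cite{GMP}): unitarity is incompatible with a singularity that occurs at a finite value of the clock. Bohmian bounces of this kind are known when the clock is a perfect fluid \cite{Barros}. Our guidance law is the one that Falciano, Pinto-Neto and Struyve \cite{FPS} used for a minimally coupled massless field. There the probability of a bounce is at most $1/2$. Here the singularity is avoided with probability one.

Section \ref{sec-cl} solves the classical theory in suitable variables. Section \ref{sec-frac} shows why the CFD does not reproduce it and introduces the spectral derivative, which is used in Section \ref{sec-q} to quantize the theory. Section \ref{sec-I} contains the main results: absence of the singularity, sharp bounds, the classical limit and the regularity of the quantum metric. Section \ref{sec-II} gives explicit solutions, Section \ref{sec-III} treats other Horndeski theories, and Section \ref{sec-conc} concludes.

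\section{The Fab Four John Cosmological Theory}\label{sec-cl}

In minisuperspace, \eqref{lag} becomes $L=-3aV_J\dot a^2\dot\phi^2/N^3-Na^3V$ \cite{TFP}. In cosmic time ($N=1$), with $H=\dot a/a$, the constraint and the momenta are
\begin{equation}\label{constr}
9V_JH^2\dot\phi^2=V,\qquad p_a=-\frac{2a^3V}{3\dot a},\qquad p_\phi=-\frac{2a^3V}{3\dot\phi}.
\end{equation}
Thus $V$ and $V_J$ must have the same sign. We assume that they are continuous, nonzero and of equal sign, except possibly at isolated points, and that $V\sqrt{VV_J}$ is locally integrable. Define
\begin{equation}\label{xy}
x=\frac{a^6}{6},\qquad y(\phi)=\frac43\int^\phi V\sqrt{VV_J}\,d\bar\phi .
\end{equation}
Inserting $p_a=a^5p_x$ and $p_\phi=y'(\phi)p_y$ in \eqref{ham} gives
\begin{equation}\label{hxy}
\mathcal H=a^3V\left(1-|p_xp_y|^{2/3}\right).
\end{equation}
The constraint is therefore $|p_xp_y|=1$, whatever the potentials. A similar constraint was reached in \cite{TFP} for power laws, but in variables that depend on the momenta. Here $x$ is a function of $a$ alone, so a wave function of $x$ gives probabilities for the scale factor.

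As in \cite{TFP,TFPB}, we take $\dot\phi>0$ and use the field as a clock. By \eqref{constr} this means $p_y<0$. We call $E=-p_y$ the energy. The evolution in $y$ is generated by $h=1/|p_x|=E$, and the evolution in $\phi$ by $y'(\phi)h$, which makes sense even if $y(\phi)$ is not monotonic. Since $E$ is conserved and $dx/dy=\pm E^2$, the general solution is
\begin{equation}\label{clsol}
x=\pm E^2\,(y-y_0),\qquad x>0 .
\end{equation}
From \eqref{constr} we also find
\begin{equation}\label{clH}
\dot\phi=\frac{a^3}{2E\sqrt{VV_J}},\qquad H^2=\frac{2V^2E^2}{27\,x},\qquad \dot H=-3H^2\pm\frac{V'}{3\sqrt{VV_J}} .
\end{equation}
A solution that reaches $y=y_0$ at a point where $V\neq0$ has a curvature singularity there. Hence \emph{every} choice of potentials has an open set of singular solutions.

Table \ref{tab} lists the five models of \cite{TFP,TFPB}. The scale factors studied in those papers are the solutions with $y_0=0$. Models (iii)--(v) are nonsingular for that value of $y_0$, but they too are singular when $y_0$ lies in the interior of the range of $y$.

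\begin{table}[H]
\caption{The models of \cite{TFP,TFPB} and their clock functions. Here $f=a_m+\frac{V_0}{\omega}(1-\cos\omega\phi)$, $w\geq0$, and the other constants are positive.}
\label{tab}
\centering
\begin{tabular}{cccc}
\toprule
& $V$ & $\sqrt{VV_J}$ & $y$\\
\midrule
(i) & $V_0\phi^{\frac{1-w}{1+w}}$ & $\frac{V_0(1+w)}{2}\phi^{\frac{2}{1+w}}$ & $\frac{V_0^2(1+w)^2}{6}\phi^{\frac{4}{1+w}}$\\[3pt]
(ii) & $V_0e^{3\gamma\phi}$ & $\frac{V_0}{3\gamma}e^{3\gamma\phi}$ & $\frac{2V_0^2}{27\gamma^2}e^{6\gamma\phi}$\\[3pt]
(iii) & $V_0\phi(\phi_0^2+\phi^2)^{\frac{-w}{1+w}}$ & $\frac{V_0(1+w)}{2}(\phi_0^2+\phi^2)^{\frac{1}{1+w}}$ & $\frac{V_0^2(1+w)^2}{6}(\phi_0^2+\phi^2)^{\frac{2}{1+w}}$\\[3pt]
(iv) & $V_0\sinh\gamma\phi\,\cosh^2\gamma\phi$ & $\frac{V_0}{3\gamma}\cosh^3\gamma\phi$ & $\frac{2V_0^2}{27\gamma^2}\cosh^6\gamma\phi$\\[3pt]
(v) & $V_0f^2\sin\omega\phi$ & $\frac13f^3$ & $\frac{2}{27}f^6$\\
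\bottomrule
\end{tabular}
\end{table}

\section{Fractional Derivatives: CFD and the Spectral Definition}\label{sec-frac}

The CFD of order $r$ is the first-order operator $z^{1-r}d/dz$ \cite{Khalil}. In \cite{TFPB} it leads to the equation
\begin{equation}\label{cfd}
\hbar^{4/3}\,\partial_a\partial_\phi\psi=a^3u(\phi)\,\psi,\qquad u=V\left(\frac{16V_J}{9\phi}\right)^{1/3},
\end{equation}
and to the trajectories
\begin{equation}\label{cfdtraj}
a^3\frac{da}{d\phi}=-\frac{u(\phi)}{c^2},
\end{equation}
where $c$ is the separation constant. These curves do not depend on $\hbar$. They are also the rays of \eqref{cfd} for $\hbar\to0$, that is, the characteristics of the eikonal equation $S_{,a}S_{,\phi}=-a^3u$.

Let us show that \emph{for each $c$, at most one of the curves \eqref{cfdtraj} is classical}, on any interval where $u$ and $y'$ are continuous and nonzero. A classical curve obeys $a^5\,da/d\phi=\pm E^2y'$. If it also obeys \eqref{cfdtraj}, then $a^2u/y'$ is constant along it. For two such curves, $a_1/a_2$ is therefore constant. By \eqref{cfdtraj}, $a_1^4-a_2^4$ is constant as well, and it is nonzero if the curves are distinct. Then $a_1$ and $a_2$ are both constant, which contradicts $u\ne0$.

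So \eqref{cfd} does not reproduce the classical theory, for any potentials. Moreover, the potentials of the bounce singled out in Section 6.3 of \cite{TFPB} have $VV_J<0$ for $\phi\neq0$, and for them \eqref{constr} has no real solution at all.

The source of the difficulty is that the CFD of order $2/3$ is not a power of the derivative: its cube has third order, not second. The spectral theorem \cite{RS} provides true powers. On $L^2(\mathbb R_+,dx)$, let $\hat p^2=-\hbar^2\partial_x^2$ with DeWitt's boundary condition $\psi(0)=0$ \cite{DeWitt}. This operator is self-adjoint, and it is diagonalized by the unitary sine transform
\begin{equation}
\psi(x)=\sqrt{\frac{2}{\pi\hbar}}\int_0^\infty A(k)\sin\frac{kx}{\hbar}\,dk .
\end{equation}
For real $r$, the spectral fractional derivative $|\hat p|^r$ multiplies $A(k)$ by $k^r$. It is self-adjoint on its natural domain, and the exponents add under composition.

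\section{Quantization of Fab Four John Theory with the Spectral Derivative}\label{sec-q}

We define $|\hat p_x|^{2/3}$ as above, and $|\hat p_y|^{2/3}$ by the Fourier transform in $y$. The Wheeler-DeWitt equation for \eqref{hxy} is then
\begin{equation}\label{wdw}
|\hat p_x|^{2/3}\,|\hat p_y|^{2/3}\,\psi=\psi .
\end{equation}
Its modes are $\sin(kx/\hbar)\,e^{\mp iEy/\hbar}$ with $kE=1$. Keeping $p_y<0$, we obtain the wave function of the universe,
\begin{equation}\label{psi}
\psi(x,y)=\sqrt{\frac{2}{\pi\hbar}}\int_0^\infty A(k)\,\sin\frac{kx}{\hbar}\;e^{-iy/(\hbar k)}\,dk,\qquad \int_0^\infty|A|^2dk=1 .
\end{equation}
Equivalently, $\psi(\cdot,y)=e^{-iy\hat h/\hbar}\psi(\cdot,0)$ with $\hat h=|\hat p|^{-1}$. Evaluated at $y=y(\phi)$, this is a unitary evolution in $\phi$ for all $V$ and $V_J$. The energy $E=1/k$ has the conserved distribution determined by $|A|^2dk$. We call a state \emph{regular} if $A$ is smooth and decays, with all its derivatives, faster than any power as $k\to0$ and as $k\to\infty$. Regular states are dense, and their wave functions are smooth.

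We turn to the Bohmian interpretation. Let
\begin{equation}\label{PJ}
P(x,y)=\int_0^x|\psi|^2d\bar x,\qquad J=-\partial_yP=-\frac2\hbar\int_0^x\mathrm{Im}\,\big(\bar\psi\,\hat h\psi\big)\,d\bar x .
\end{equation}
Then $J$ is the only conserved current for $|\psi|^2$ that vanishes at $x=0$, and the guidance equation is $dx/dy=J/|\psi|^2$ \cite{SV,FPS}. It says that $P$ is constant along each trajectory. The trajectories are thus the quantile curves \cite{Brandt}
\begin{equation}\label{traj}
X_\mu(y)=\min\{x:\ P(x,y)\ge\mu\},\qquad 0<\mu<1,
\end{equation}
with $\mu$ uniformly distributed. For an ordinary Schr\"odinger equation, this rule gives Bohm's trajectories. Definition \eqref{traj} applies to every normalized state, although the curve may jump across an interval where $\psi$ vanishes. The scale factor is $a=[6X_\mu(y(\phi))]^{1/6}$.

Equation \eqref{wdw} does not fix the lapse. To define cosmic time, we keep the first relation in \eqref{clH} and replace $E$ by its local value:
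\begin{equation}\label{lapse}
\dot\phi=\frac{a^3}{2\mathcal E\sqrt{VV_J}},\qquad \mathcal E=\left|\frac{\hat h\psi}{\psi}\right|=\hbar\left|\frac{\partial_y\psi}{\psi}\right| .
\end{equation}
For a WKB wave with phase $S/\hbar$, $\mathcal E=|\partial_yS|$ at leading order, and \eqref{lapse} reduces to the guidance equation for $\phi$ used in \cite{TFPB}. The quantum potential $Q$ is the correction to the constraint, $9V_JH^2\dot\phi^2=V+Q$. From \eqref{xy} and \eqref{lapse},
\begin{equation}\label{HQ}
H=\frac{2V}{3a^3}\,\frac{X_\mu'}{\mathcal E},\qquad Q=V\left(\frac{X_\mu'^{\,2}}{\mathcal E^4}-1\right).
\end{equation}
Rule \eqref{lapse} is used only in Subsection \ref{sub-metric}. We will also need two elementary facts.

\medskip
\noindent\textbf{(A)} \emph{For a norm-continuous family of unit vectors, each curve \eqref{traj} is bounded on every compact interval of the clock and attains a positive minimum there.}

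Indeed, $P$ is continuous and $P(0,y)=0$, so $X_\mu>0$. The set $\{y:X_\mu(y)\le x\}=\{y:P(x,y)\geq\mu\}$ is closed. Thus $X_\mu$ is lower semicontinuous and attains its minimum on compact sets. By Dini's theorem, $P\to1$ as $x\to\infty$ uniformly on such sets, which gives the upper bound.

\medskip
\noindent\textbf{(B)} \emph{Let $g\in L^2(\mathbb R)$ be a unit vector, and let $\theta$ be real and differentiable at almost every point where $g\ne0$. As $\epsilon\to0$, the distribution of $i\epsilon\,d/dk$ in the state $g\,e^{-i\theta/\epsilon}$ converges weakly to that of $\theta'(k)$, with $k$ distributed as $|g|^2$.}

This is the standard argument for the asymptotic velocity of a wave packet. The characteristic function is
\[
\int\bar g(k)\,g(k-\lambda\epsilon)\,e^{i[\theta(k)-\theta(k-\lambda\epsilon)]/\epsilon}\,dk .
\]
It tends to $\int|g|^2e^{i\lambda\theta'}dk$, by the continuity of translations in $L^2$ and dominated convergence. L\'evy's continuity theorem completes the argument.

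\section{Quantum Solutions I}\label{sec-I}

In this section the potentials are arbitrary. We write $E_\mu>0$ for the $\mu$-quantile of the energy distribution, defined as in \eqref{traj}.

\subsection{Absence of the singularity}\label{sub-bounce}

We first show that \emph{for every normalized state and every $\mu\in(0,1)$, $X_\mu$ has a positive minimum on $\mathbb R$, and}
\begin{equation}\label{liminf}
\liminf_{|y|\to\infty}\frac{X_\mu(y)}{|y|}\ \ge\ E_\mu^2 .
\end{equation}

Extend $\psi/\sqrt2$ to an odd function on the whole line. Its Fourier transform is $g(k)e^{-iy/(\hbar|k|)}$, with $|g(k)|^2=|A(|k|)|^2/2$, and $x$ acts on it as $i\hbar\,d/dk$. Apply (B) with $\epsilon=\hbar/y$ and $\theta=1/|k|$. The distribution of $|x/y|$ converges to that of $1/k^2$, which has no atoms. Hence, for every $k>0$,
\begin{equation}\label{Plim}
\lim_{|y|\to\infty}P\big(|y|/k^2,\,y\big)=\int_k^\infty|A|^2d\bar k .
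\end{equation}
If $1/k<E_\mu$, the right-hand side is smaller than $\mu$, so $X_\mu>|y|/k^2$ for large $|y|$. This proves \eqref{liminf}. In particular $X_\mu\to\infty$, and (A) gives a positive global minimum.

Thus every trajectory satisfies $a\ge a_{\min}>0$ for all $\phi$. If $|y|\to\infty$ at both ends of the range of $\phi$, \emph{every trajectory bounces}: it comes from infinite volume, reaches a positive minimum and returns to infinite volume. This happens, for example, for constant $V$ and $V_J$, where all classical solutions are singular.

\subsection{Sharp bounds}

The distance from the singularity can be made quantitative. We claim that, \emph{for all $\phi$,}
\begin{equation}\label{amin}
a^6\ \ge\ 3\pi\hbar\,\sqrt{\frac{\mu}{\langle E^{-2}\rangle}}\,,
\end{equation}
\emph{and that $3\pi$ cannot be replaced by a larger constant.} If $\langle E^{-2}\rangle=\hbar^2\|\partial_x\psi\|^2$ is finite, then $\psi(0,y)=0$. Wirtinger's inequality on $[0,X_\mu]$ gives
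\[
\mu=\int_0^{X_\mu}|\psi|^2dx\le\left(\frac{2X_\mu}{\pi}\right)^2\frac{\langle E^{-2}\rangle}{\hbar^2},
\]
which is \eqref{amin}. For optimality, let $\psi$ at a given $y$ be proportional to $\sin(\pi x/2)$ for $x\le1$ and to $e^{-\epsilon(x-1)}$ for $x\geq1$. Take $\mu=P(1,y)$. Then $X_\mu=1$ and $\|\partial_x\psi\|^2=\mu(\pi^2/4+\epsilon)$, so the bound is saturated as $\epsilon\to0$.

A bound on $a$ does not by itself control the curvature. By \eqref{clH}, the Ricci and Kretschmann scalars are controlled by $H^2$, $H^4$ and the potentials. We represent $H^{2n}$ by the positive quadratic form $(2V^2/27)^n\,\hat h^nx^{-n}\hat h^n$. Then, \emph{for all $\phi$,}
\begin{equation}\label{Hbound}
\langle H^2\rangle\le\frac{\pi V^2}{27\,\hbar}\,\langle E\rangle,\qquad
\langle H^4\rangle\le\frac{16\,V^4}{729\,\hbar^2}\,\langle E^2\rangle,
\end{equation}
\emph{and both constants are optimal.}

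To see this, recall the inequalities of Kato and Hardy in $\mathbb R^3$, $r^{-1}\le\frac\pi2\sqrt{-\Delta}$ and $r^{-2}\le-4\Delta$. Their constants are optimal, also among radial functions \cite{Herbst}. On radial functions $\chi(r)/r$, the Laplacian acts as the Dirichlet second derivative of $\chi$. Therefore, on the half-line,
\[
\int_0^\infty\frac{|\chi|^2}{x}\,dx\le\frac{\pi}{2\hbar}\langle\chi,|\hat p|\chi\rangle,\qquad
\int_0^\infty\frac{|\chi|^2}{x^2}\,dx\le\frac{4}{\hbar^2}\langle\chi,\hat p^2\chi\rangle .
\]
Taking $\chi=\hat h\psi$ and $\chi=\hat h^2\psi$, respectively, and using $|\hat p|\hat h=1$, we obtain \eqref{Hbound} for regular states. It extends by continuity to all states for which the right-hand sides are finite. At a fixed $\phi$, $\chi$ can be any regular state, up to normalization. These are dense in the relevant norms, so the constants remain optimal.

For comparison, consider a classical ensemble whose values of $y_0$ have a continuous density, positive at $y$. There $H^2=2V^2/(27|y-y_0|)$, and $\langle H^2\rangle$ is infinite.

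\subsection{Classical limit}\label{sub-limit}

Take the amplitude $A(k)e^{iy_0/(\hbar k)}$, with $A$ regular and independent of $\hbar$. We now show that, \emph{for almost every $\mu$,}
\begin{equation}\label{limit}
\sup_{y\in\mathbb R}\Big|X_\mu(y)-E_\mu^2\,|y-y_0|\Big|=C_\mu\hbar,\qquad 0<C_\mu<\infty,
\end{equation}
\emph{with $C_\mu$ independent of $\hbar$.} The limiting curve consists of the contracting and the expanding solution \eqref{clsol}, with the same $E$ and $y_0$.

The phase only shifts $y$, so we set $y_0=0$. Define, for $x\in\mathbb R$,
\begin{equation}\label{Phi}
\begin{pmatrix}\Phi\\ \Xi\end{pmatrix}(x,y)=\frac{1}{\sqrt{2\pi\hbar}}\int_0^\infty\begin{pmatrix}1\\ 1/k\end{pmatrix}A(k)\,e^{i(kx-y/k)/\hbar}\,dk .
\end{equation}
Omitting the argument $y$, we have
\[
i\psi=\Phi(x)-\Phi(-x),\qquad i\hat h\psi=\Xi(x)-\Xi(-x).
\]
Also $-i\hbar\,\partial_x\Xi=\Phi$, so that $\partial_x|\Xi|^2=(2/\hbar)\,\mathrm{Im}(\bar\Phi\Xi)$.

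Fix $\hbar$ and let $y\to+\infty$. For $x\ge0$, the derivative of the phase in \eqref{Phi} is proportional to $x+y/k^2\ge(x+y)/\max(1,k^2)$. Repeated integration by parts shows that $\Phi(x)$ and $\Xi(x)$ are $O((x+y)^{-n})$ for every $n$. The $L^2(\mathbb R)$ norms of $\Phi$ and $\Xi$ do not depend on $y$. Thus \eqref{PJ} and the Cauchy-Schwarz inequality give, uniformly in $x\geq0$,
\[
J(x,y)=-\int_0^x\big(\partial_x|\Xi|^2\big)(-\bar x)\,d\bar x+O(y^{-n})=|\Xi(-x)|^2+O(y^{-n}).
\]
Now put $x=y/k^2$. The phase of $\Phi(-x)$ and $\Xi(-x)$ is $-(y/\hbar)(\bar k/k^2+1/\bar k)$, where $\bar k$ is the integration variable. The function in the second bracket has a single critical point, $\bar k=k$, with second derivative $2/k^3$. Stationary phase \cite[Theorem 7.7.5]{Hormander} yields
\begin{equation}\label{sp}
|\psi|^2=\frac{k^3|A(k)|^2}{2y}+O(y^{-2}),\qquad
|\hat h\psi|^2,\ J=\frac{k|A(k)|^2}{2y}+O(y^{-2}),
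\end{equation}
uniformly for $k$ in compact subsets of $(0,\infty)$. It follows that
\[
\frac{d}{dy}P(y/k^2,y)=\frac{|\psi|^2}{k^2}-J=O(y^{-2}).
\]
Integrating from $y$ to infinity and using \eqref{Plim}, we find
\begin{equation}\label{Prate}
P(y/k^2,y)=\int_k^\infty|A|^2d\bar k+O(1/y).
\end{equation}

Let $k_\mu=1/E_\mu$, and suppose that $A(k_\mu)\neq0$. This holds for almost every $\mu$, because $k_\mu$ is distributed as $|A|^2dk$. The integral in \eqref{Prate} equals $\mu$ at $k_\mu$ and has a nonzero derivative there. For a large enough constant $M$ and large $y$, the values of \eqref{Prate} at $k=k_\mu\pm M/y$ therefore lie on opposite sides of $\mu$. Hence
\begin{equation}\label{O1}
X_\mu(y)=E_\mu^2|y|+O(1).
\end{equation}
The same holds for $y\to-\infty$, since $\bar\psi(x,-y)$ is the solution with amplitude $\bar A$.

By \eqref{O1} and (A), the supremum in \eqref{limit} is finite. It is positive because $X_\mu(0)>0$. Finally, $\hbar^{1/2}\psi$ depends only on $x/\hbar$ and $y/\hbar$. So $X_\mu(y)/\hbar$ depends only on $y/\hbar$, and the supremum is proportional to $\hbar$. This proves \eqref{limit}. The same scaling shows that $\min_yX_\mu$ is proportional to $\hbar$, so the bounce is a quantum effect.

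\subsection{The quantum spacetime}\label{sub-metric}

Suppose that $V$ and $\sqrt{VV_J}$ are smooth and that the latter is positive, as in models (ii)--(v). Take a regular state such that $\psi$ and $\hat h\psi$ have only countably many zeros in the half-plane $x>0$. Such states are dense, as we show in Subsection \ref{sub-packet}. Then, \emph{for almost every $\mu$, $a(t)$ is smooth, $H$ is bounded by a constant times $|V|/a^3$, and $Q/V\to0$ as $|y|\to\infty$.}

Indeed, $P$ is strictly increasing in $x$, so each zero lies on exactly one trajectory. Discard these countably many values of $\mu$, and also those with $A(k_\mu)=0$. On each remaining trajectory $\partial_xP>0$, so $X_\mu$ is smooth by the implicit function theorem. Moreover, $\mathcal E$ is smooth and positive along it. By \eqref{lapse}, $t$ is a smooth function of $\phi$ with positive derivative. Equations \eqref{sp} and \eqref{O1} give
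\[
X_\mu'\to\pm E_\mu^2,\qquad \mathcal E\to E_\mu\qquad(y\to\pm\infty).
\]
Thus $X_\mu'/\mathcal E$ is bounded, and the claims follow from \eqref{HQ}.

At the minimum of $X_\mu$ we have $Q=-V$. The quantum potential therefore cancels the classical one at the bounce and is negligible far from it. This is the behavior required of an acceptable solution in \cite{TFPB}, and here it holds without any design of the potentials.

Suppose also that $|y|\to\infty$ at both ends of the range of $\phi$, and that the classical solutions take infinite cosmic time to reach those ends. This is so for models (iii) and (iv), and for constant potentials. Since $dt/d\phi$ is asymptotic to its classical value, $t$ covers the whole real line. Together with $a\geq a_{\min}$, this makes the timelike and null geodesics complete.

\section{Quantum Solutions II}\label{sec-II}

\subsection{The five models}

The mean value of $a^{12}=36x^2$ can be found exactly. For a regular state, Parseval's identity gives
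\[
\langle x^2\rangle=\int_0^\infty\big|i\hbar A'-yA/k^2\big|^2dk,
\]
a quadratic polynomial in $y$. For the amplitude $Ae^{iy_0/(\hbar k)}$ with $A$ real, this becomes
\begin{equation}\label{mean}
\bar a\equiv\langle a^{12}\rangle^{1/12}=\Big[a_b^{12}+36\langle E^4\rangle\,\big(y(\phi)-y_0\big)^2\Big]^{1/12},\qquad a_b^6=6\hbar\|A'\| .
\end{equation}

For model (i), we extend $V$ and $V_J$ to $\phi<0$ as even functions, so that $y$ is odd. With $y_0=0$, and for a constant $\phi_b$,
\begin{equation}
\bar a=a_b\Big[1+|\phi/\phi_b|^{\frac{8}{1+w}}\Big]^{1/12}.
\end{equation}
This is a bounce that tends to the perfect fluid law $|\phi|^{\frac{2}{3(1+w)}}$. It arises from the classically singular potentials themselves, for which the CFD gives only singular solutions \cite{TFPB}.

For model (ii) with $y_0=0$, $\bar a=a_b[1+\mathrm{const}\cdot e^{12\gamma\phi}]^{1/12}$. It grows from a finite size to the de Sitter law. In models (iii)--(v), $\bar a\geq a_b$ for every $y_0$, including the values for which the classical solution is singular.

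\subsection{An exact wave packet}\label{sub-packet}

The trajectories can also be given explicitly. For $\alpha,\beta>0$, take a packet of a type familiar from the Klein-Gordon equation,
\[
A=C\,k^{-1/2}e^{-\alpha k-\beta/k},\qquad C^{-2}=2K_0(\Lambda),\qquad \Lambda=4\sqrt{\alpha\beta},
\]
where $K_0$ is the modified Bessel function. Put $z_1=\alpha-ix/\hbar$ and $z_2=\beta+iy/\hbar$. The integrals \eqref{Phi} are elementary \cite[3.471.9]{GR}:
\begin{equation}
\Phi=\frac{C\,e^{-2\sqrt{z_1z_2}}}{\sqrt{2\hbar z_1}},\qquad
\Xi=\frac{C\,e^{-2\sqrt{z_1z_2}}}{\sqrt{2\hbar z_2}} .
\end{equation}
With $x=\hbar\alpha\sinh\xi$ and $y=\hbar\beta\sinh\eta$, we have
\[
\sqrt{z_1}=\sqrt\alpha\left(\cosh\tfrac\xi2-i\sinh\tfrac\xi2\right),\qquad
\sqrt{z_2}=\sqrt\beta\left(\cosh\tfrac\eta2+i\sinh\tfrac\eta2\right).
\]
Therefore
\[
|\Phi(\pm x)|^2dx=\frac{C^2}{2}\,e^{-\Lambda\cosh\frac{\eta\pm\xi}{2}}\,d\xi,\qquad
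\Phi(x)\overline{\Phi(-x)}\,dx=iC^2e^{-\zeta}\,\frac{d\zeta}{\zeta},
\]
where $\zeta=\Lambda\cosh\frac\eta2\,(\cosh\frac\xi2-i\sinh\frac\xi2)$. Integrating $|\psi|^2$, we find that the trajectories are, for all $V$ and $V_J$, the curves
\begin{equation}
\int_{\eta-\xi}^{\eta+\xi}e^{-\Lambda\cosh(r/2)}\,dr-4\,\mathrm{Im}\,\Gamma(0,\zeta)=4\mu\,K_0(\Lambda),
\end{equation}
with $\Gamma$ the incomplete gamma function. They are even in $y$.

Call this solution $\psi_1$. A zero of $\psi_1$ or of $\hat h\psi_1$ requires $\cosh\frac{\eta+\xi}{2}=\cosh\frac{\eta-\xi}{2}$, which for $x>0$ means $y=0$. On that line both functions are analytic and not identically zero, so their zeros are countable.

Now let $\psi$ be any regular state. By Sard's theorem, almost every $c\in\mathbb C$ is a regular value of both $\psi/\psi_1$ and $\hat h\psi/\hat h\psi_1$, regarded as maps between open subsets of the plane. For such $c$, the functions $\psi-c\psi_1$ and $\hat h(\psi-c\psi_1)$ have countably many zeros. Taking $c$ small proves the density claimed in Subsection \ref{sub-metric}.

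\section{Quantum Solutions III: Other Horndeski Theories}\label{sec-III}

Beyond the earliest epoch, \eqref{lag} must be supplemented by other terms, and the constraint no longer separates. Part of the above survives if we work with the momentum conjugate to the volume. That representation is familiar from solvable loop quantum cosmology \cite{ACS}, and a similar one is used in \cite{GM}.

\subsection{General solution}

After integration by parts, every flat Horndeski cosmology has a Lagrangian of the form $L=Nv\,\ell(\phi,H,q)$ \cite{FabFour}, where $v=a^3$, $H=\dot a/(Na)$ and $q=\dot\phi/N$. The momenta and the constraint are
\[
b\equiv p_v=\tfrac13\,\ell_{,H},\qquad p_\phi=v\,\ell_{,q},\qquad H\ell_{,H}+q\,\ell_{,q}=\ell .
\]
The volume appears only as the factor in $p_\phi$. This homogeneity also underlies the treatment of k-essence in \cite{LPD}. On a sheet of the constraint where $q>0$ and $(\phi,b)$ are coordinates, we therefore have
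\begin{equation}\label{lin}
p_\phi+vF(\phi,b)=0,\qquad \frac{db}{d\phi}=-F,\qquad \frac{dv}{d\phi}=vF_{,b},
\end{equation}
with $F=-\ell_{,q}$.

We assume that the singularity occurs at finite $\phi$, in the following sense. There are open intervals $I_0\subset I$ and a smooth function $B(\phi,s)$, defined for $\phi\in I$, $s\in I_0$ and $\phi\ne s$, such that:
\begin{enumerate}
\item $b=B(\phi,s)$ solves \eqref{lin}. For $\phi<s$ it describes a universe that collapses at $\phi=s$, and for $\phi>s$ one that is born there.
\item For each $\phi$, the map $s\mapsto B(\phi,s)$ is injective and $B_{,s}\ne0$.
\end{enumerate}
Let $W=1/|B_{,s}|$. Differentiating the equation for $b$ with respect to $s$ gives $\partial_\phi\ln W=F_{,b}$. So the classical volumes are $v=EW(\phi,s)$, with $E$ constant.

We quantize on $L^2(\mathbb R,db)$ with $\hat v=i\hbar\partial_b$. As in \cite{ACS}, $v$ is then the oriented volume and $a^3=|v|$. With symmetric ordering, the Wheeler-DeWitt equation is
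\begin{equation}\label{transport}
i\hbar\,\partial_\phi\chi=\tfrac12(\hat vF+F\hat v)\chi,\qquad\text{that is,}\qquad \partial_\phi\chi=F\,\partial_b\chi+\tfrac12F_{,b}\,\chi .
\end{equation}
No fractional derivative appears. For a unit vector $A\in L^2(I_0)$, the method of characteristics gives the weak solution $\chi(B(\phi,s),\phi)=W^{1/2}A(s)$, with $\chi=0$ for all other $b$. Using the same $A$ on both branches is our boundary condition at the singularity. The amplitude for the volume is the Fourier transform of $\chi$,
\begin{equation}\label{Psi}
\Psi(v,\phi)=\frac{1}{\sqrt{2\pi\hbar}}\int_{I_0}A(s)\,W^{-1/2}\,e^{ivB(\phi,s)/\hbar}\,ds .
\end{equation}
The trajectories are the quantile curves of $|v|$. We now establish three properties.

\emph{Probability is conserved, and every trajectory has a positive minimum on each compact subinterval of $I$.} The change of variables $b=B(\phi,s)$ gives $\|\chi\|=\|A\|=1$. If $A$ is continuous, with compact support not containing a given $\phi_1$, then $\chi$ is norm-continuous at $\phi_1$. Such $A$ are dense and $A\mapsto\chi$ is an isometry, so continuity holds for all $A$. Now apply (A) to the distribution of $|v|$.

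\emph{If $W(\phi,s)\to\infty$ for each $s$ at both ends of $I$, every trajectory bounces.} Let $A\in L^1\cap L^2$, and split \eqref{Psi} into the parts with $W\le M$ and $W>M$. The second part is bounded pointwise by $(2\pi\hbar M)^{-1/2}\|A\|_{L^1}$. Hence
\[
\|\Psi\|_{L^2(|v|<R)}\le\|A\|_{L^2(W\le M)}+\sqrt{\frac{R}{\pi\hbar M}}\;\|A\|_{L^1}.
\]
The first term tends to zero at the ends of $I$, by dominated convergence, and $M$ is arbitrary. So the probability of $|v|<R$ tends to zero for every $R$. By density, the same is true for all $A$. Every trajectory thus tends to infinity at both ends, and it has a positive global minimum.

\emph{For $A=A_0(s)e^{iEs/\hbar}$ with $E>0$, and for each $\phi\in I$, the distribution of $|v|$ tends, as $\hbar\to0$, to that of the classical volume $EW(\phi,s)$, with $s$ distributed as $|A_0|^2$.} This follows from (B) with $\epsilon=\hbar$ and $\theta=-E\sigma(b)$, where $\sigma$ is the inverse of $s\mapsto B(\phi,s)$, since $|\sigma'|=W$.

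\subsection{Power-law k-essence}

In units $8\pi G=1$, let $\ell=-3H^2+K(\phi)q^{2n}$, with $K>0$ smooth and $n>1$. Then $b=-2H$, and the constraint is $3H^2=(2n-1)Kq^{2n}$. Thus $F=-c(\phi)|b|^{1+\delta}$, where $\delta=1-1/n$ and $c$ is a positive multiple of $K^{1/(2n)}$. Integrating \eqref{lin}, we get
\[
B=\mathrm{sgn}(s-\phi)\left|\delta\int_\phi^sc\,\right|^{-1/\delta},\qquad
W=\frac{1}{c(s)}\left|\delta\int_\phi^sc\,\right|^{1+1/\delta}.
\]
Both assumptions hold on the whole range of $\phi$. If $\int K^{1/(2n)}d\phi$ diverges at both ends, every trajectory of every state bounces. This covers all finite $n>1$, whereas \cite{Almeida} treats only $n\to\infty$.

\subsection{Einstein gravity with the John term}

Finally, add the Einstein-Hilbert and canonical kinetic terms to \eqref{lag}:
\[
\ell=-3H^2+\tfrac12q^2+3\kappa(\phi)H^2q^2-V(\phi),\qquad \kappa=-V_J>0,
\]
with $\kappa$ and $V$ smooth. Then
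\begin{equation}
q^2=\frac{6H^2-2V}{1+18\kappa H^2},\qquad b=-2H(1-\kappa q^2),\qquad F=-q\,(1+6\kappa H^2).
\end{equation}
As $|H|\to\infty$, $\kappa q^2\to1/3$, which is the known dust-like regime \cite{Gao}.

The quantities $z=1/b$ and $G=F/b^2$ are smooth functions of $(\phi,1/H)$ near $1/H=0$, where $z\simeq-3/(4H)$. Hence the equation for $b$ takes the regular form
\[
\frac{dz}{d\phi}=G(\phi,z),\qquad G(\phi,0)=-\tfrac98\sqrt{3\kappa}<0 .
\]
Let $Z(\phi,s)$ be the solution with $Z(s,s)=0$. It satisfies
\[
Z_{,s}=-G(s,0)\exp\int_s^\phi G_{,z}\,d\bar\phi>0 .
\]
So $B=1/Z$ is injective in $s$, and $W=Z^2/Z_{,s}$ vanishes at $\phi=s$. Also $H<0$ before that point and $H>0$ after it. Both assumptions therefore hold in a neighborhood of any value of $\phi$, \emph{for every potential $V$}.

For $V=0$ the result is global. With $m=\kappa H^2$, we have
\[
b=-2H\,\frac{1+12m}{1+18m},\qquad \frac{\partial b}{\partial H}=-2\,\frac{1+18m+216m^2}{(1+18m)^2}<0 .
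\]
Thus $G$ is smooth and negative for all real $z$. Since $|H|\le\frac34|b|$ and $|F|\le\sqrt6\,|H|\sqrt{1+6m}$, we have $|G|\le C(\phi)(1+|z|)$ with $C$ continuous. So $Z$ exists for all $\phi$, and we can take $I=I_0=\mathbb R$. Finally,
\[
\left|\frac{d\ln v}{d\phi}\right|=\frac{3|H|}{q}\ge\sqrt{\frac32},
\]
so $W\to\infty$ as $\phi\to\pm\infty$. Therefore, \emph{for a massless field with any smooth $V_J<0$, every trajectory of every state bounces.} For $V_J=0$, the case of \cite{FPS}, the singularity lies at infinite $\phi$. The John term brings it to a finite value of the clock.

\section{Conclusions}\label{sec-conc}

The functional calculus gives an exact and unitary quantization of the Fab Four John theory for arbitrary potentials. Unlike the CFD, it reproduces the classical solutions, with the uniform error \eqref{limit}. Avoidance of the singularity is no longer a property of special potentials or of one wave function. It holds for every state and every trajectory, with the sharp bounds \eqref{amin} and \eqref{Hbound} whenever the corresponding moments of the energy are finite.

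These statements refer to the quantization defined here, with $\phi$ as the clock, the ordering \eqref{wdw} and DeWitt's boundary condition. Subsection \ref{sub-metric} also depends on the rule \eqref{lapse}. Other clocks can give different predictions \cite{GD,GMP}.

The results of Section \ref{sec-III} apply more widely but are weaker. There $H$ is a function of $(\phi,b)$ and keeps its classical distribution, so we have no analogue of \eqref{Hbound}. For Einstein gravity with the John term and a general potential, the statement is local in $\phi$, because the field may cease to be monotonic at later times. We have not considered spatial curvature, anisotropy or perturbations, and the stability of these bounces remains open.

\end{document}
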